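\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\ep{\varepsilon}
\newcommand\pu{\pi_{\mathrm u}}

\title{Uniform Tur\'an densities of $r$-graphs\\ without hypergraph regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The uniform Tur\'an density $\pu(F)$ of an $r$-graph $F$ is the threshold above which edge density on all linear-sized vertex sets forces a copy of $F$. Using the hypergraph regularity method, Lamaison proved that for every $r\geq 3$ both $1/4$ and $\binom r2^{-\binom r2}$ are values of this parameter.

We give a short, self-contained proof, in which one maximization over product sets takes the place of the regularity and counting lemmas. The proof treats the two values at once: it produces an $r$-graph $F$ with $\pu(F)=s^{-s}$ for every integer $2\leq s\leq\binom r2$.
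\end{abstract}

\section{Introduction}

A Tur\'an-type problem asks how dense an $r$-uniform hypergraph (an \emph{$r$-graph}) can be if it has no copy of a given $r$-graph $F$. The best constructions often have large independent sets. Erd\H{o}s and S\'os~\cite{ErdS82} proposed a version of the problem that rules these out, by requiring every large vertex set to be dense.

An $r$-graph $H$ is \emph{$(d,\ep)$-dense} if $e(S)\geq(d-\ep)\binom{|S|}{r}$ for all $S\subseteq V(H)$ with $|S|\geq\ep|V(H)|$, where $e(S)$ counts the edges inside $S$. A sequence $\{H_n\}$ with $|V(H_n)|\to\infty$ is \emph{locally $d$-dense} if $H_n$ is $(d,\ep_n)$-dense for some $\ep_n\to0$.

\begin{definition}
The \emph{uniform Tur\'an density} $\pu(F)$ of an $r$-graph $F$ is the largest $d$ for which some locally $d$-dense sequence of $r$-graphs is $F$-free.
\end{definition}

Much is known for $r=3$. Glebov, Kr\'al' and Volec~\cite{GleKV16} showed that $\pu(K_4^{(3)-})=1/4$. Reiher, R\"odl and Schacht~\cite{ReiRS18} proved that every positive value is at least $1/27$, and Garbe, Kr\'al' and Lamaison~\cite{GarKL24} showed that this bound is attained. Lamaison~\cite{Lam24} reduced the computation of $\pu$ for $3$-graphs to a problem on finite palettes. Lin, Sun, Wang and Zhou~\cite{LinSWZ26} have a palette theorem for all $r$, but for $r\geq4$ it concerns a stronger density condition. The first non-zero values of $\pu$ in every uniformity were found by Lamaison.

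\begin{theorem}[Lamaison~\cite{Lam25}]\label{thm:lam}
Let $r\geq3$. Each of the numbers $1/4$ and $\binom r2^{-\binom r2}$ is the uniform Tur\'an density of some $r$-graph.
\end{theorem}

Li and Liu~\cite{LiL26} have since shown that the second number is the smallest positive value. Both papers rely on the regularity lemma for $r$-graphs and an accompanying counting or embedding lemma. We give an elementary proof of the following statement, whose cases $s=2$ and $s=\binom r2$ are Theorem~\ref{thm:lam}.

\begin{theorem}\label{thm:main}
For all integers $r\geq3$ and $2\leq s\leq\binom r2$ there is an $r$-graph $F$ with $\pu(F)=s^{-s}$.
\end{theorem}

The main work is the upper bound. We turn a locally dense sequence into a random $r$-graph on $\QQ$ whose distribution respects the order, and whose restrictions to sets sharing at most one vertex are independent. In this random $r$-graph, counting copies of $F$ amounts to multiplying probabilities, and the bound $s^{-s}$ follows from the AM--GM inequality with no error terms.

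Several ingredients come from~\cite{Lam25}: building $F$ from twin pairs of edges on a grid, the lower bound construction, and the use of AM--GM to find a pair of vertices with two roles. Order-invariant random hypergraphs were used to study $\pu$ by Li and Liu~\cite{LiL26}, who obtain them, with a stronger independence property, from hypergraph regularity. Our contribution is to show that a weaker property suffices (Lemma~\ref{lem:conflict}) and can be obtained directly (Lemma~\ref{lem:finite}). We also shorten the construction of $F$. Further credits are given where the ideas are used.

Section~\ref{sec:prelim} collects standard tools and proves a lemma on orderings of grids. Section~\ref{sec:roles} divides Theorem~\ref{thm:main} into an existence theorem and a density theorem. The first is proved in Section~\ref{sec:exist}. The random $r$-graph is constructed in Section~\ref{sec:random} and used in Section~\ref{sec:density} to prove the second. Section~\ref{sec:concluding} contains two remarks.

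\section{Preliminaries}\label{sec:prelim}

All orderings are linear, and logarithms are natural. Apart from Kolmogorov's extension theorem, we quote only the following three classical results. The first is Ramsey's theorem, applied once for each subset size.

\begin{theorem}[Ramsey~\cite{Ram30}]\label{thm:ramsey}
For all $k,m,c$ there is $N$ with the following property. If the subsets of $[N]$ of size at most $k$ are colored with $c$ colors, then there is a set of $m$ elements in which the color of such a subset depends only on its size.
\end{theorem}

We call such a set \emph{homogeneous}.

\begin{theorem}[McDiarmid~\cite{McD89}]\label{thm:mcd}
Let $Z$ be a function of $m$ independent random variables, such that changing one variable changes $Z$ by at most $c$. Then $\Pr(Z\leq\mathbb EZ-\lambda)\leq\exp(-2\lambda^2/(mc^2))$ for all $\lambda>0$.
\end{theorem}

\begin{theorem}[Cantor]\label{thm:cantor}
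Any two non-empty countable dense linear orders without endpoints are isomorphic.
\end{theorem}

Let $X$ be a finite set with orderings $<_1,\dots,<_q$, where $|X|,q\geq2$. A map $\varphi:X\to[N]^q$ is \emph{faithful} if, for each $j$, the $j$-th coordinate of $\varphi$ is strictly increasing with respect to $<_j$. The next lemma is a weak form of a theorem of Fishburn and Graham~\cite{FisG93}, and has a quick direct proof.

\begin{lemma}\label{lem:grid}
There is $N$ such that, for every ordering $\prec$ of $[N]^q$, some faithful map is increasing or decreasing from $(X,<_i)$ to $([N]^q,\prec)$ for some $i$.
\end{lemma}

\begin{proof}
Let $L=q|X|$. Color each $Y\subseteq[N]$ of size at most $2q$ by the ordering that $\prec$ induces on $Y^q$, where $Y$ is identified with $[|Y|]$ in increasing order. For $N$ large in terms of $q$ and $L$, there is a homogeneous set of size $qL$. Cut it into consecutive blocks $I_1<\dots<I_q$ of size $L$.

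Given $x,y\in I_1\times\dots\times I_q$, let $Y$ be the set of their entries. The signs of the differences $y_j-x_j$ determine $|Y|$ and the positions of $x$ and $y$ in $Y^q$. By homogeneity, these signs determine whether $x\prec y$. From now on we identify each block with $[L]$ in increasing order.

Let $u_1,\dots,u_q$ be the unit vectors, let $c=(2,\dots,2)$, and let $c+\sigma u_i$, with $\sigma\in\{1,-1\}$, be the $\prec$-largest of the $2q$ points $c\pm u_j$. Then $c\pm u_j\prec c+\sigma u_i$ for all $j\neq i$. Since only signs matter, we go up in $\prec$ whenever we move the $i$-th coordinate in direction $\sigma$ and change exactly one other coordinate. If $x,y\in[L]^q$ differ in every coordinate and $\sigma(y_i-x_i)\geq q-1$, then $q-1$ such moves lead from $x$ to $y$ inside $[L]^q$, one move for each $j\neq i$. Hence $x\prec y$.

Let the $j$-th coordinate of $\varphi(v)$ be $q$ times the rank of $v$ in $<_j$. This map is faithful, and any two of its values differ by at least $q$ in every coordinate. So, with respect to $<_i$ and $\prec$, it is increasing if $\sigma=1$ and decreasing if $\sigma=-1$.
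\end{proof}

\section{Roles and conflicting orderings}\label{sec:roles}

Fix $r\geq3$ and $2\leq s\leq\binom r2$. Following~\cite{Lam25}, we say that the $i$-th and $j$-th smallest elements of an ordered $r$-set \emph{play the role} $\{i,j\}$ in it. Reversing the order turns this role into $\{r+1-i,r+1-j\}$. Reversal is an involution on the $\binom r2$ roles and fixes $\{1,r\}$, so we can choose a set $R$ of exactly $s$ roles that is closed under reversal. (Take as many two-element orbits as possible without exceeding $s$, then add fixed roles.)

The \emph{twin pair} $P$ is the $r$-graph on $2r-2$ vertices formed by two edges $e,f$ with $|e\cap f|=2$. An ordering of $V(P)$ is \emph{conflicting} if the roles of $e\cap f$ in $e$ and in $f$ are two different elements of $R$. Such orderings exist, because the other vertices can be placed freely around $e\cap f$. The reverse of a conflicting ordering is conflicting. Thus the conflicting orderings form a list $<_1,\dots,<_q$ with $q\geq2$.

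A \emph{linear union of twin pairs} is an $r$-graph $F$ whose edges are those of copies $P_1,\dots,P_m$ of $P$, any two of which share at most one vertex. We fix an isomorphism between each $P_j$ and $P$, so that orderings of $V(P_j)$ can be read as orderings of $V(P)$. We are interested in two properties.
\begin{itemize}
\item[(A)] Every ordering of $V(F)$ is conflicting on at least one $P_j$.
\item[(B)] For each $i\in[q]$, some ordering of $V(F)$ induces $<_i$ on every $P_j$.
\end{itemize}

Theorem~\ref{thm:main} is the combination of the next two statements.

\begin{theorem}\label{thm:dens}
Every linear union of twin pairs $F$ with properties {\rm(A)} and {\rm(B)} has $\pu(F)=s^{-s}$.
\end{theorem}

\begin{theorem}\label{thm:exist}
Some linear union of twin pairs has properties {\rm(A)} and {\rm(B)}.
\end{theorem}

\section{Proof of the existence theorem}\label{sec:exist}

We use the method of Ne\v{s}et\v{r}il and R\"odl~\cite{NesR78}: place a random copy of $P$ in each edge of a linear hypergraph, and take a union bound over all orderings.

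\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Apply Lemma~\ref{lem:grid} to $V(P)$ with the orderings $<_1,\dots,<_q$. Let $\Gamma=[N]^q$, and let $\Phi$ be the set of faithful maps $V(P)\to\Gamma$. These maps are injective. By the lemma, every ordering of $\Gamma$ is pulled back by some $\varphi\in\Phi$ to one of the orderings $<_i$ or to its reverse, and so to a conflicting ordering.

Take a large prime $p$ and an injection $x\mapsto\bar x$ from $\Gamma$ to $\ZZ_p$. The vertex set of $F$ is $\Gamma\times\ZZ_p$. It contains the $p^2$ \emph{lines}
\[\{(x,\alpha+\beta\bar x):x\in\Gamma\},\qquad\alpha,\beta\in\ZZ_p.\]
Two points of a line determine $\alpha$ and $\beta$, so two lines share at most one vertex. Identify each line with $\Gamma$ by projection. Independently for each line, choose $\varphi\in\Phi$ uniformly at random and add to $F$ the image of $P$ under $\varphi$ on that line. The result is a linear union of twin pairs.

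Property (B) always holds: sort the vertices $(x,z)$ by $x_i$, breaking ties arbitrarily. For (A), fix an ordering of $\Gamma\times\ZZ_p$. The copy of $P$ on each line is conflicting with probability at least $1/|\Phi|$, independently of the other lines. Hence (A) fails with probability at most
\[(|\Gamma|p)!\left(1-\frac1{|\Phi|}\right)^{p^2}\leq\exp\left(|\Gamma|p\log(|\Gamma|p)-\frac{p^2}{|\Phi|}\right),\]
which is less than $1$ for large $p$.
\end{proof}

\section{Spreadable random hypergraphs}\label{sec:random}

We write $G[S]$ for the subhypergraph of $G$ induced on $S$. The first term below is standard, and the second is taken from Coregliano and Razborov~\cite{CorR23}.

\begin{definition}
A random $r$-graph $G$ on $\QQ$ is \emph{spreadable} if $G[S]$ and $G[S']$ have the same distribution whenever $S$ and $S'$ are identified by an increasing bijection. It is \emph{$1$-local} if $G[S_1],\dots,G[S_m]$ are mutually independent whenever the sets $S_j$ pairwise share at most one vertex.
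\end{definition}

Distributions and independence are determined by finite-dimensional marginals. So if these properties hold for finite subsets of $\QQ$, they hold for all subsets. In a spreadable $G$, all $r$-sets are edges with the same probability, which we call the \emph{edge probability}.

\begin{lemma}\label{lem:model}
If there is a locally $d$-dense sequence of $F$-free $r$-graphs, then there is a spreadable, $1$-local random $r$-graph on $\QQ$ that has edge probability at least $d$ and is almost surely $F$-free.
\end{lemma}

We first prove a finite version. The maximization in its proof is a variant of the energy argument behind weak regularity lemmas~\cite{DukLR95,FriK99}, and the deduction of (i) is the usual way of counting linear hypergraphs (compare~\cite{KohNRS10}).

\begin{lemma}\label{lem:finite}
Under the hypothesis of Lemma~\ref{lem:model}, for every $k\geq r$ there is a random $F$-free $r$-graph $G_k$ on an ordered set of $k$ vertices with the following properties.
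\begin{itemize}
\item[\rm(i)] If $S_1,\dots,S_m$ pairwise share at most one vertex and each $E_j$ is an event determined by $G_k[S_j]$, then $|\Pr(\bigcap_jE_j)-\prod_j\Pr(E_j)|\leq m/k$.
\item[\rm(ii)] If $S$ and $S'$ are identified by an increasing bijection, then the probabilities of any event for $G_k[S]$ and for $G_k[S']$ differ by at most $1/k$.
\item[\rm(iii)] Every $r$-set is an edge with probability at least $d-r^2/k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be large enough, in terms of $k$ and $r$, for the application of Ramsey's theorem in Step~3. Let $M$ be the number of $r$-graphs on $[K]$, and set
\[\eta=\frac1{k^2KM},\qquad\ep=\frac{e^{-1/\eta}}{2K}\leq\frac1k.\]
Take an $F$-free $(d,\ep)$-dense $r$-graph $H$ on $n\geq K$ vertices, and disjoint sets $V_1,\dots,V_K\subseteq V(H)$ of size $v=\lfloor n/K\rfloor\geq n/(2K)$.

Each $x\in V_1\times\dots\times V_K$ defines an $r$-graph $G_x$ on $[K]$, in which $T$ is an edge if and only if $\{x_i:i\in T\}$ is an edge of $H$. Every $G_x$ is isomorphic to a subhypergraph of $H$, so it is $F$-free.

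\medskip\noindent\textbf{Step 1: choosing a box.}
A \emph{box} is a product $U=U_1\times\dots\times U_K$ of non-empty sets $U_i\subseteq V_i$. Let $\mu_U\in\RR^M$ be the distribution of $G_x$ for a uniformly random $x\in U$. Choose $U$ to maximize
\[\|\mu_U\|^2+\eta\log\frac{|U|}{v^K},\]
where the norm is Euclidean. From now on $x$ is uniform in this box, and $G=G_x$. The maximum is non-negative, as the full box shows, and $\|\mu_U\|\leq1$. Hence $|U|\geq e^{-1/\eta}v^K$, and so $|U_i|\geq e^{-1/\eta}v\geq\ep n$ for every $i$.

Let $B=B_1\times\dots\times B_K$ be a box inside $U$. Splitting each $U_i$ into $B_i$ and $U_i\setminus B_i$ partitions $U$ into at most $2^K$ boxes $C$, one of which is $B$. Put $\lambda_C=|C|/|U|$. Then $\mu_U=\sum_C\lambda_C\mu_C$, and maximality gives $\|\mu_C\|^2-\|\mu_U\|^2\leq\eta\log(1/\lambda_C)$. Therefore
\[\sum_C\lambda_C\|\mu_C-\mu_U\|^2=\sum_C\lambda_C\left(\|\mu_C\|^2-\|\mu_U\|^2\right)\leq\eta\sum_C\lambda_C\log\frac1{\lambda_C}\leq\eta K.\]
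In particular $\lambda_B\|\mu_B-\mu_U\|\leq\sqrt{\eta K}$. By the Cauchy--Schwarz inequality, every event $E$ determined by $G$ satisfies
\begin{equation}\label{eq:box}
\left|\Pr(E\text{ and }x\in B)-\Pr(E)\Pr(x\in B)\right|\leq\sqrt M\,\lambda_B\|\mu_B-\mu_U\|\leq\frac1k.
\end{equation}

\medskip\noindent\textbf{Step 2: independence.}
We check that $G$ satisfies (i). Condition on the coordinates $x_i$ with $i\notin S_m$. Each $E_j$ with $j<m$ now depends on at most one of the remaining coordinates. So $E_1\cap\dots\cap E_{m-1}$ is either impossible or equivalent to $x\in B$, for a box $B\subseteq U$ with $B_i=U_i$ for all $i\notin S_m$. The events $E_m$ and $x\in B$ involve only coordinates in $S_m$, so their joint distribution is not affected by the conditioning. Applying~\eqref{eq:box} and averaging over the fixed coordinates gives
\[\left|\Pr(E_1\cap\dots\cap E_m)-\Pr(E_1\cap\dots\cap E_{m-1})\Pr(E_m)\right|\leq\frac1k,\]
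and (i) follows by induction on $m$.

\medskip\noindent\textbf{Step 3: invariance.}
For $S\subseteq[K]$ with $|S|\leq k$, view $G[S]$ as a random $r$-graph on $[|S|]$ through the increasing bijection. Color $S$ by the list of the numbers $\lfloor k\Pr(G[S]\in\mathcal E)\rfloor$, over all families $\mathcal E$ of $r$-graphs on $[|S|]$. The number of colors is bounded in terms of $k$ and $r$, so there is a homogeneous set $I$ of size $k$. Then $G_k=G[I]$ satisfies (i) and (ii).

\medskip\noindent\textbf{Step 4: density.}
For each $i\in I$, independently choose a uniformly random subset $W_i\subseteq U_i$ of size $\min_j|U_j|$. Then choose a uniformly random $r$-subset of $\bigcup_{i\in I}W_i$. The union has at least $\ep n$ vertices, so this $r$-set is an edge of $H$ with probability at least $d-\ep\geq d-1/k$. It has two vertices in the same $W_i$ with probability at most $\binom r2/k$. Conditioned on this not happening, it is distributed as $\{x_i:i\in T\}$ for a uniformly random $r$-set $T\subseteq I$. Hence some $T$ is an edge of $G_k$ with probability at least $d-(\binom r2+1)/k$. Together with (ii), this gives (iii).
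\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Enumerate $\QQ$, and place $G_k$ on the first $k$ rationals of the enumeration, respecting the order. By a diagonal argument, there is a subsequence along which the distribution of $G_k[S]$ converges for every finite $S\subseteq\QQ$. The limits are consistent under restriction, so by Kolmogorov's theorem they define a random $r$-graph $G$ on $\QQ$. By (i)--(iii), $G$ is $1$-local and spreadable, with edge probability at least $d$. Each of the countably many finite sets contains a copy of $F$ with probability $0$.
\end{proof}

\section{Proof of the density theorem}\label{sec:density}

Let $F$ be a linear union of twin pairs $P_1,\dots,P_m$ with properties (A) and (B). The lower bound uses only (A), and the upper bound uses only (B).

\subsection{The lower bound}

This is the construction of~\cite{Lam25}, which belongs to a family going back to R\"odl~\cite{Rod86}. Color the pairs of $[n]$ independently and uniformly with the elements of $R$. An $r$-set is an edge of $H_n$ if, for every $\rho\in R$, the pair playing the role $\rho$ in it has color $\rho$. A pair has only one color, so the natural ordering is not conflicting on any copy of $P$ in $H_n$. By (A), $H_n$ is $F$-free.

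Each $r$-set is an edge with probability $s^{-s}$, and recoloring one pair changes $e(S)$ by at most $n^{r-2}$. By Theorem~\ref{thm:mcd}, for each $S\subseteq[n]$ the inequality
\[e(S)\geq s^{-s}\binom{|S|}r-n^{r-1/3}\]
fails with probability at most $\exp(-2n^{4/3})<2^{-n}$. So some coloring satisfies it for all $S$. The resulting sequence is locally $s^{-s}$-dense, and hence $\pu(F)\geq s^{-s}$.

\subsection{The upper bound}

\begin{lemma}\label{lem:conflict}
Let $G$ be a spreadable, $1$-local random $r$-graph on $\QQ$ with edge probability greater than $s^{-s}$. Then some fixed copy of $P$ in $\QQ$, on which the natural ordering is conflicting, is contained in $G$ with positive probability.
\end{lemma}

\begin{proof}
For $\rho\in R$, rationals $a<b$ and a dense set $D\subseteq\QQ$, let $A_\rho(a,b,D)$ be the event that $\{a,b\}$ plays the role $\rho$ in some edge of $G[D\cup\{a,b\}]$. Applying Theorem~\ref{thm:cantor} to the three open intervals cut out by $a$ and $b$ gives an increasing bijection $D\cup\{a,b\}\to\QQ$ that sends $a$ to $0$ and $b$ to $1$. By spreadability, the probability of $A_\rho(a,b,D)$ is therefore a number $p_\rho$ that depends only on $\rho$. Since $A_\rho(a,b,D)\subseteq A_\rho(a,b,\QQ)$, these two events agree almost surely.

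Choose pairwise disjoint sets $D_\rho\subseteq\QQ\setminus\ZZ$, for $\rho\in R$, each dense in $\QQ$. If $[r]$ is an edge of $G$, then for every $\rho=\{i,j\}\in R$ with $i<j$ the event $A_\rho(i,j,\QQ)$ occurs, and almost surely so does $A_\rho(i,j,D_\rho)$. The latter events are mutually independent, because the sets $D_\rho\cup\rho$ pairwise share at most one vertex. By the AM--GM inequality,
\[s^{-s}<\Pr([r]\text{ is an edge of }G)\leq\prod_{\rho\in R}p_\rho\leq\bigg(\frac1s\sum_{\rho\in R}p_\rho\bigg)^s.\]

Thus $\sum_\rho p_\rho>1$, so two of the events $A_\rho(0,1,D_\rho)$ occur together with positive probability. When they do, $G$ has two edges that meet exactly in $\{0,1\}$, and this pair plays two different roles from $R$ in them. There are only countably many such pairs of $r$-sets, so one of them is contained in $G$ with positive probability.
\end{proof}

Suppose that $\pu(F)>s^{-s}$. Lemma~\ref{lem:model} gives a spreadable, $1$-local, almost surely $F$-free random $r$-graph $G$ with edge probability greater than $s^{-s}$. By Lemma~\ref{lem:conflict} and spreadability, there are $i\in[q]$ and $\gamma>0$ such that every copy of $P$ in $\QQ$ ordered as $<_i$ is contained in $G$ with probability $\gamma$.

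By (B), we can place $V(F)$ in $\QQ$ so that all of $P_1,\dots,P_m$ are ordered as $<_i$. Their vertex sets pairwise share at most one vertex, so $G$ contains all of them with probability $\gamma^m>0$. This contradicts the fact that $G$ is almost surely $F$-free, and proves Theorem~\ref{thm:dens}.\qed

\section{Concluding remarks}\label{sec:concluding}

The intermediate density theorems of~\cite{Lam25} apply to quasi-linear hypergraphs, in which edges from different twin pairs share at most one vertex. We ask instead that the whole twin pairs share at most one vertex. The examples constructed in~\cite{Lam25} already satisfy this stronger condition, and it is the reason why $1$-locality is enough.

The same proof gives further values. Partition a set $R$ of $s$ roles into $t\geq2$ classes of sizes $w_1,\dots,w_t$, in such a way that reversal permutes the classes. Call an ordering of $P$ conflicting if the two roles of $e\cap f$ lie in different classes. Section~\ref{sec:exist} is unchanged. In the lower bound, color a pair with class $j$ with probability $w_j/s$, and require each pair whose role lies in a class to be colored with that class. In Lemma~\ref{lem:conflict}, pick from each class a role with the largest $p_\rho$. If the edge probability exceeds $\prod_j(w_j/s)^{w_j}$, then by the weighted AM--GM inequality these $t$ probabilities add up to more than $1$, and the proof ends as before. So $\prod_j(w_j/s)^{w_j}$ is the uniform Tur\'an density of an $r$-graph. For example, the classes $\{\{1,2\},\{r-1,r\}\}$ and $\{\{1,r\}\}$ give the value $4/27$ for every $r\geq3$.

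\end{document}
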